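\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\tikzset{vtx/.style={circle,draw,inner sep=1pt,minimum size=17pt}}

\begin{document}

\title{A short proof that recognizing triangular line graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangular line graph, or anti-Gallai graph, of a graph $G$ records
which pairs of edges of $G$ are sides of one triangle.
Anand, Escuadro, Gera, Hartke, and Stolee settled a question of Le by showing
that it is NP-complete to decide whether a given graph arises in this way.
We give a short proof of their theorem by a reduction of linear size from
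monotone not-all-equal 3-SAT.
A count takes the place of their classification of preimages:
at most four edges can run between two disjoint edges.
Like the original, the proof applies even when every edge of the input
lies in exactly one triangle.
\end{abstract}

\section{Introduction}

Line graphs can be recognized in linear time
(Roussopoulos~\cite{Rou73}, Lehot~\cite{Leh74}).
The problem becomes much harder for the operator that keeps only the
adjacencies coming from triangles.
All graphs below are finite and simple.

\begin{definition}[Triangular Line Graph]
The vertices of $T(G)$ are the edges of $G$, and two of them are adjacent
when some triangle of $G$ has both as sides.
If $T(G)\cong H$, then $H$ is a \emph{triangular line graph} and $G$ is a
\emph{preimage} of $H$.
We always fix the isomorphism, and give a vertex of $H$ and its edge of $G$
the same name.
\end{definition}

The terminology is Jarrett's~\cite{Jar95}.
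Le~\cite{Le96} characterized these graphs under the name
\emph{anti-Gallai graphs} and left the complexity of recognizing them open.
Anand, Escuadro, Gera, Hartke, and Stolee~\cite{AEGHS} proved that the
problem is NP-complete.
Lakshmanan, Bujt\'as, and Tuza~\cite{LBT15} later obtained the same conclusion
for $k$-line graphs and $k$-anti-Gallai graphs with $k\ge 3$.

The reduction in~\cite{AEGHS} stores a truth value in the choice between the
two preimages of a $7$-sun, where a \emph{$k$-sun} is a $k$-cycle with a
triangle built on each edge.
It classifies these preimages, designs gadgets that copy and negate the
choice, and passes the choice to reinforced $12$-suns.
Three $12$-suns make a clause, whose preimages are supplied by tables.

We reprove the theorem without classifying the preimages of any sun.
We use only the $4$-sun, and only to force two edges of a preimage to
\emph{meet}, that is, to share an endpoint.
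The truth values are the two endpoints of a single edge, and every clause
reads them directly, so nothing has to be copied or negated.
A violated clause creates a triangle that the preimage may not have.

Bowties, suns, and wheels come to us from~\cite{AEGHS}.
The use of the ends of one edge as truth values also has precedents.
It appears in the work of Di Marco, Frosini, and Picouleau~\cite{DFP23} on
$2$-intersection graphs of hypergraphs, and in the not-all-equal reduction of
Bodirsky and Guzm\'an-Pro~\cite[Theorem~13]{BG25} for the line graph sandwich
problem.
In those problems the input may declare pairs of edges to be meeting or
disjoint.
Here meeting is enforced by a gadget, and prescribed and forbidden triangles
do the work of disjointness.
The only outside result we use is the classical Theorem~\ref{thm:nae}.

Sections~\ref{sec:corners} and~\ref{sec:suns} show how to name vertices of an
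unknown preimage and how to make edges pass through them.
Sections~\ref{sec:variables} and~\ref{sec:clauses} give the reduction.

\section{Triangles and Their Corners}\label{sec:corners}

A graph is \emph{locally linear} if each of its edges lies in exactly one
triangle.
In this section, $H$ is locally linear and $G$ is a preimage of $H$.

\begin{observation}\label{obs:triangle}
The three vertices of any triangle of $H$ are the sides of a triangle of $G$.
\end{observation}

\begin{proof}
Let $\{e,f,g\}$ be a triangle of $H$.
Some triangle of $G$ has sides $e$ and $f$.
Its third side is a common neighbor of $e$ and $f$ in $H$, and $g$ is the only
such neighbor.
\end{proof}

\begin{definition}[Corner]
The \emph{corners} of a triangle $\{e,f,g\}$ of $H$ are the pairs $\{e,f\}$,
$\{f,g\}$, and $\{g,e\}$.
When working in $G$, we let the name of a corner stand for the common
endpoint of its two members.
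\end{definition}

The corners of one triangle thus name three distinct vertices of $G$.
Corners of different triangles may name the same vertex.

\begin{observation}\label{obs:corner}
Let $u=\{e,f\}$ be a corner of a triangle $\{e,f,g\}$ of $H$.
Any edge of $G$ other than $e,f,g$ that meets both $e$ and $f$ contains the
vertex $u$.
\end{observation}

\begin{proof}
Otherwise it joins the other endpoints of $e$ and $f$, so it is $g$.
\end{proof}

\section{Bowties, Wheels, and Suns}\label{sec:suns}

A \emph{bowtie} is a pair of triangles with one vertex in common.
Our basic gadget places two bowties between a pair of vertices, which
produces the $4$-sun of Figure~\ref{fig:tie}.

\begin{definition}[Tie]
To \emph{tie} two distinct nonadjacent vertices $e$ and $f$, add six new
vertices $e_i,f_i,g_i$ ($i=1,2$) and the edges of the four triangles
$\{e,e_i,g_i\}$ and $\{f,f_i,g_i\}$ ($i=1,2$).
\end{definition}

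\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vtx] (e) at (-1,0) {$e$};
\node[vtx] (f) at (1,0) {$f$};
\node[vtx] (g1) at (0,1) {$g_1$};
\node[vtx] (g2) at (0,-1) {$g_2$};
\node[vtx] (e1) at (-1.4,1.4) {$e_1$};
\node[vtx] (f1) at (1.4,1.4) {$f_1$};
\node[vtx] (e2) at (-1.4,-1.4) {$e_2$};
\node[vtx] (f2) at (1.4,-1.4) {$f_2$};
\draw (e)--(g1)--(f)--(g2)--(e);
\draw (e)--(e1)--(g1)--(f1)--(f)--(f2)--(g2)--(e2)--(e);
\begin{scope}[xshift=5.5cm]
\node[vtx] (c) at (0,0) {$c$};
\node[vtx] (a) at (-1.7,0) {$a$};
\node[vtx] (b) at (1.7,0) {$b$};
\node[vtx] (u1) at (0,1.4) {$u_1$};
\node[vtx] (u2) at (0,-1.4) {$u_2$};
\draw[very thick] (a)--node[above]{$e$}(c)--node[above]{$f$}(b);
\draw (a)--(u1)--(b)--(u2)--(a);
\draw (u1)--(c)--(u2);
\end{scope}
\end{tikzpicture}
\caption{A tie (left) and a $4$-wheel that realizes it (right).}
\label{fig:tie}
\end{figure}

\begin{lemma}\label{lem:tie}
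Let $K$ be a locally linear graph, and let $H$ be obtained by tying some pairs
of distinct nonadjacent vertices of $K$, using new vertices for each pair.
\begin{enumerate}
\item[(a)] $H$ is locally linear and has $K$ as an induced subgraph.
\item[(b)] In every preimage of $H$, every tied pair meets.
\item[(c)] If $K$ has a preimage in which every tied pair meets, then $H$ has
a preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No edge is added between vertices of $K$.
In a tie, $e_i$ and $f_i$ have degree two, and the four neighbors of $g_i$
span only the edges $ee_i$ and $ff_i$.
So the only new triangles are the four listed for each tie.
They use no old edge, and they use each new edge once.

(b) Suppose that a tied pair $e,f$ is disjoint in a preimage.
The edge $g_i$ meets both, so it joins an endpoint $a$ of $e$ to an endpoint
$b$ of $f$.
By Observation~\ref{obs:triangle}, $e_i$ joins $b$ to the other endpoint of
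$e$, and $f_i$ joins $a$ to the other endpoint of $f$.
Hence the six distinct edges $e_i,f_i,g_i$ ($i=1,2$) all run between $e$ and
$f$, where there is room for only four.

(c) Take such a preimage of $K$.
Each tied pair has the form $e=ca$, $f=cb$, and $ab$ is not an edge because
$e$ and $f$ are nonadjacent in $K$.
For each pair, add new vertices $u_1,u_2$, each adjacent to exactly $a,b,c$,
and set $e_i=u_ia$, $f_i=u_ib$, and $g_i=u_ic$.
Every new triangle contains a new vertex, and the triangles at $u_i$ are
exactly $u_ica$ and $u_icb$.
Their sides are $\{e,e_i,g_i\}$ and $\{f,f_i,g_i\}$, so the result is a
preimage of $H$.
\end{proof}

\begin{definition}[Pin]
To \emph{pin} an isolated vertex $f$ of $K$ to a corner $u$ of a triangle of
$K$, tie $f$ to both members of $u$.
\end{definition}

By Lemma~\ref{lem:tie} and Observation~\ref{obs:corner}, a pin forces the edge
$f$ to contain the vertex $u$ in every preimage of $H$.

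\section{Encoding the Variables}\label{sec:variables}

We reduce from monotone not-all-equal 3-SAT, also called set splitting.

\begin{theorem}[{Lov\'asz~\cite{Lov73}; see \cite[Problem SP4]{GJ79}}]
\label{thm:nae}
Given a finite set $X$ of variables and a family of clauses, each a set of at
most three variables, it is NP-complete to decide whether some assignment
$\alpha\colon X\to\{0,1\}$ takes both values on every clause.
\end{theorem}

Such an assignment is said to \emph{satisfy} the instance.
Fix an instance $\phi$ with $n$ variables and $m$ clauses.
We may assume that every clause has at least two variables, since otherwise
the answer is no.
Write each clause as a triple $(x,y,z)$ with $y\ne z$, taking $x=y$ if it has
only two variables.

We will build a disjoint union $K_\phi$ of triangles and isolated vertices,
together with a list of ties.
Adding these ties to $K_\phi$ gives the output graph $H_\phi$.
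Each tied pair will include an isolated vertex of $K_\phi$, so
Lemma~\ref{lem:tie} applies.
Start $K_\phi$ with one isolated vertex $s$.

\begin{definition}[Variable Gadget]
For each variable $x$, add to $K_\phi$ a triangle with corners $t_x,v_x,w_x$.
Let $h_x$ be the common member of $t_x$ and $v_x$.
Pin $s$ to $t_x$.
\end{definition}

In a preimage of $H_\phi$, call the endpoints of $s$ by the names $0$ and $1$.
Then $h_x$ is the edge $t_xv_x$, and the pin gives $t_x\in\{0,1\}$.
We read $t_x$ as the value of $x$.

\section{Enforcing the Clauses}\label{sec:clauses}

A clause $(x,y,z)$ asks that $x$ differ from $y$ or from $z$.
To express this in a preimage, we lay out a path $v_y,b,c,v_z$ and require an
edge from $t_x$ to one of $b$ and $c$, as in Figure~\ref{fig:clause}.
Choosing $b$ closes a triangle if $t_x=t_y$, and choosing $c$ closes a
triangle if $t_x=t_z$.

\begin{definition}[Clause Gadget]
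For each clause $C=(x,y,z)$, add to $K_\phi$ three isolated vertices
$p_C,q_C,r_C$ and a triangle with corners $b_C,c_C,d_C$.
Let $h_C$ be the common member of $b_C$ and $c_C$.
\begin{enumerate}
\item Pin $p_C$ to $v_y$ and to $b_C$.
\item Pin $q_C$ to $v_z$ and to $c_C$.
\item Pin $r_C$ to $t_x$, and tie $r_C$ to $h_C$.
\end{enumerate}
\end{definition}

This completes $K_\phi$ and $H_\phi$.
We omit the subscript $C$ when discussing a single clause.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vtx] (zero) at (0,0) {$0$};
\node[vtx] (one) at (3,0) {$1$};
\node[vtx] (vy) at (-0.9,1.3) {$v_y$};
\node[vtx] (wy) at (-1.8,0) {$w_y$};
\node[vtx] (vz) at (3.9,1.3) {$v_z$};
\node[vtx] (wz) at (4.8,0) {$w_z$};
\node[vtx] (b) at (0.5,2.4) {$b$};
\node[vtx] (c) at (2.5,2.4) {$c$};
\node[vtx] (d) at (1.5,3.6) {$d$};
\draw (zero)--node[below]{$s$}(one);
\draw (zero)--node[right]{$h_y$}(vy)--(wy)--(zero);
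\draw (one)--node[above left=-3pt]{$h_z$}(vz)--(wz)--(one);
\draw (vy)--node[above left]{$p$}(b)--node[above]{$h$}(c)
      --node[above right]{$q$}(vz);
\draw (b)--(d)--(c);
\draw[very thick] (one)--node[below left]{$r$}(b);
\end{tikzpicture}
\caption{A clause in a preimage with $t_y=0$ and $t_x=t_z=1$.
The triangle of $x$ and the wheels of the ties are not drawn.}
\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:sound}
If $H_\phi$ has a preimage, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a preimage and set $\alpha(x)=t_x\in\{0,1\}$ for every variable $x$.
Suppose that some clause $(x,y,z)$ has $t_x=t_y=t_z=t$.
The edge $r$ meets $h=bc$.
By the symmetry between $(y,b,p)$ and $(z,c,q)$, we may assume that $r$
contains $b$.
Together with the pins, this gives
\[
  t,b\in r,\qquad b,v_y\in p,\qquad h_y=tv_y .
\]
The edges $r,p,h_y$ are distinct, being distinct vertices of $H_\phi$.
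Thus $b\neq t$, as otherwise $p=h_y$, and $b\ne v_y$, as otherwise $r=h_y$.
It follows that $r,p,h_y$ are the sides of a triangle on $t,b,v_y$.
This is impossible, because $r$ and $p$ are nonadjacent in $H_\phi$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then $H_\phi$ has a preimage.
\end{lemma}

\begin{proof}
Let $\alpha$ satisfy $\phi$.
Take distinct vertices $0$ and $1$, $v_x$ and $w_x$ for each variable $x$, and
$b_C,c_C,d_C$ for each clause $C$.
Put $t_x=\alpha(x)$.
Let $G$ consist of the edge $s=01$, the triangles $t_xv_xw_x$ and
$b_Cc_Cd_C$, and, for each clause $(x,y,z)$, the edges
\[
  p=v_yb,\qquad q=v_zc,\qquad
  r=\begin{cases}
      t_xb & \text{if } t_x\ne t_y,\\
      t_xc & \text{otherwise, in which case } t_x\ne t_z.
    \end{cases}
\]
These edges are distinct, they correspond to the vertices of $K_\phi$ as the
names indicate, and every tied pair meets.
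By Lemma~\ref{lem:tie}(c), it is enough to show that $T(G)=K_\phi$, that is,
that $G$ has no triangles besides the listed ones.

Each $w_x$ and $d_C$ has degree two and lies only in its listed triangle, so
delete these vertices.
Since $0$, $1$, and the vertices $v_x$ induce a tree, any remaining triangle
contains the vertex $b$ or $c$ of some clause $(x,y,z)$.
The neighbors of $b$ are $c$, $v_y$, and possibly $t_x$.
The vertices $c$ and $v_y$ are nonadjacent because $y\ne z$.
If $t_x$ is a neighbor of $b$, then $r=t_xb$, so $t_x$ is not adjacent to $c$;
also $t_x\ne t_y$, so $t_x$ is not adjacent to $v_y$.
Hence no remaining triangle contains $b$.
The same argument, with $z$ in place of $y$, applies to $c$.
\end{proof}

The two lemmas give the theorem of Anand, Escuadro, Gera, Hartke, and Stolee.

\begin{theorem}\label{thm:main}
The recognition problem for triangular line graphs is NP-complete.
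\end{theorem}

\begin{proof}
After isolated vertices are discarded, a preimage of $H$ has at most $2|V(H)|$
vertices.
With its edges labeled by $V(H)$, it is a certificate that can be checked in
polynomial time, so the problem is in NP.

The graph $K_\phi$ has $1+3n+6m$ vertices and receives $2n+11m$ ties.
So $H_\phi$ has $1+15n+72m$ vertices, and it can be built in polynomial time.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it is a triangular line
graph exactly when $\phi$ is satisfiable.
Hardness now follows from Theorem~\ref{thm:nae}.
\end{proof}

We also recover the restricted form of the theorem given in~\cite{AEGHS}.

\begin{corollary}
The problem remains NP-complete for graphs in which every edge lies in exactly
one triangle.
\end{corollary}

\begin{proof}
Each $H_\phi$ has this property by Lemma~\ref{lem:tie}(a).
\end{proof}

\section{Conclusion}

A line graph reveals, for every two edges of its preimage, whether they meet.
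A triangular line graph need not do so, and ties let us demand the incidences
we want while leaving others open.
Our reduction needs just one two-way choice for each variable and one for each
clause.
The argument does not address the Gallai graphs $L(G)-E(T(G))$, where $L(G)$ is
the line graph of $G$.
Their recognition problem is discussed in~\cite{AEGHS} and~\cite{JLR13}.

\end{document}
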